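\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ct}{2^{<\mathbb{N}}}
\newcommand{\sg}{\sigma}
\newcommand{\bone}{\mathcal{B}_1}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\lft}{\mathsf{l}}
\newcommand{\cen}{\mathsf{c}}
\newcommand{\rgt}{\mathsf{r}}

\begin{document}

\title[The seven minimal families]{An elementary proof of the
classification of minimal families in separable Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents


\section{Introduction}

A Rosenthal compact is a pointwise compact subset of the space
$\bone(X)$ of real-valued Baire-1 functions on a Polish space $X$.
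The basic structure of these spaces was found by H. P. Rosenthal
\cite{Ro2}, by J. Bourgain, D. H. Fremlin and M. Talagrand
\cite{BFT} and by S. Todor\v{c}evi\'{c} \cite{To}. In \cite{ADK},
S. A. Argyros, P. Dodos and V. Kanellopoulos showed that the
separable ones have seven prototypes. This paper gives a short
proof of their classification theorem which uses no partition
theorem as a black box. The statement requires two notions.

\begin{defn}
\label{d1} $\mathrm{(a)}$ Two pointwise bounded families
$\{f_t\}_{t\in\ct}$ and $\{g_t\}_{t\in\ct}$ of real-valued
functions, defined on possibly different Polish spaces, are
equivalent if some homeomorphism between their pointwise closures
sends $f_t$ to $g_t$ for every $t$.\\
$\mathrm{(b)}$ A family $\{f_t\}_{t\in\ct}$ relatively compact in
$\bone(X)$ is minimal if it is equivalent to
$\{f_{s_t}\}_{t\in\ct}$ for every dyadic subtree $(s_t)_{t\in\ct}$
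of $\ct$.
\end{defn}

Throughout, the members of a family are pairwise distinct. This
convention is tacit in \cite{ADK} and explicit in \cite{DI}.
Without it a constant family would be an eighth minimal family
(see also Remark \ref{r1}).

\begin{thm}[{\cite[Theorem 2]{ADK}}]
\label{main} $\mathrm{(a)}$ The minimal families form exactly seven
equivalence classes.\\
$\mathrm{(b)}$ If $X$ is Polish and $\{f_t\}_{t\in\ct}$ is
relatively compact in $\bone(X)$, then $\{f_{s_t}\}_{t\in\ct}$ is
equivalent to one of the seven minimal families for some regular
dyadic subtree $(s_t)_{t\in\ct}$ of $\ct$.
\end{thm}

The proof in \cite{ADK} first finds a subtree in which the
functions converge along all chains and along two special classes
of antichains. For chains this goes back to J. Stern \cite{St}. The
step combines Rosenthal's theorem on sequential compactness with
infinite-dimensional Ramsey theorems for analytic colorings, which
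are deduced from \cite{Ka}. As reported in \cite{ADK},
Todor\v{c}evi\'{c} observed that K. Milliken's theorem \cite{Mi2}
can be used instead, and the related work of A. Avil\'{e}s and
Todor\v{c}evi\'{c} \cite{AT1,AT2} also rests on Ramsey theorems of
this kind. The proof continues with nine applications of Galvin's
theorem on pairs of reals and an analysis of cases. The
homeomorphisms are obtained from the Bourgain-Fremlin-Talagrand
theorem.

None of these theorems is used below. The main point is that the
argument by which Rosenthal \cite{Ro1} extracts a convergent
subsequence can be run directly with subtrees in place of
subsequences. If no subtree has limits from the left, along the
branch and from the right at each of its branches, then the
argument produces a cluster point of the family which is not
Baire-1. Its only combinatorial input is a pigeonhole principle for
\textit{pairs} of nodes, which we prove from scratch. Once the
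limits exist, a single Baire category argument determines which of
them coincide, and compactness supplies the homeomorphisms. The
number seven arises as $5+2$: there are five partitions of the three
limits at a branch, and in two of them the left and right limits
agree and so may be common to all branches. Besides elementary
topology we quote only three textbook facts on Baire category,
stated in \S 4.3.

Several ingredients are borrowed. The plan of passing through three
limits at each branch, the statement of Theorem \ref{conv} and the
seven families come from \cite{ADK}. The language of accepting and
rejecting is that of F. Galvin and K. Prikry \cite{GP}. Lemma
\ref{pairs} is a known consequence of the Halpern-L\"{a}uchli and
Milliken theorems \cite{HL,Mi1}. Our proof of it takes an ultrafilter
limit of the coloring, as in L. Harrington's proof of the
Halpern-L\"{a}uchli theorem and its recasting by C. Lambie-Hanson
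and A. Zucker \cite{LZ}, and then uses a simple form of the
saturated pairs of D. Raghavan and Todor\v{c}evi\'{c} \cite{RT}.
Prototypes are indexed by partitions also in \cite{AT2}. The
contribution of this paper is the proof of Theorem \ref{conv},
especially Lemma \ref{split}, together with the shorter
canonicalization in \S 4.

In \S 2 we fix notation and prove two lemmas on trees. The
existence of limits is established in \S 3. In \S 4 we classify the
families having limits and deduce Theorem \ref{main}.


\section{Fusion and partitions in the Cantor tree}

This section contains all the combinatorics that we need.

\subsection{Notations}

\noindent\textbf{A.} The elements of $\ct$ are called nodes. We
write $|t|$ for the length of $t$, $\sqsubset$ for proper extension,
and juxtaposition for concatenation. We set
$V_t=\{\sg\in2^\nn:t\sqsubset\sg\}$. For $y,z\in\ct\cup2^\nn$ we
write $y\prec z$ if $w0\sqsubseteq y$ and $w1\sqsubseteq z$ for some
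node $w$. The symbols $\lft,\cen,\rgt$ (left, center, right) are
called \textit{sides}. If $t$ is a node and $y$ is either a point of
$2^\nn$ or a node of length $|t|$, we set
\[ \pos(t,y)=\lft \text{ if } t\prec y,\qquad
\pos(t,y)=\cen \text{ if } t\sqsubseteq y,\qquad
\pos(t,y)=\rgt \text{ if } y\prec t. \]
Thus $\pos(t,\sg)=\pos(t,\sg|n)$ for $\sg\in2^\nn$ and $n=|t|$.

\smallskip
\noindent\textbf{B.} A \textit{dyadic subtree} is a set of nodes
$S=(s_t)_{t\in\ct}$ such that $s_t\sqsubset s_{t0}$,
$s_t\sqsubset s_{t1}$ and $s_{t0}\prec s_{t1}$ for all $t$. The map
$t\mapsto s_t$ preserves $\sqsubset$ and $\prec$. It induces an
injection $\sg\mapsto\hat\sg=\bigcup_k s_{\sg|k}$ of $2^\nn$, whose
range we denote by $[S]$. The subtree is \textit{regular} if $|s_t|$
depends only on $|t|$. From now on \textit{tree} means regular
dyadic subtree, and a \textit{subtree of} a tree $T$ is a tree
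contained in $T$.

\smallskip
\noindent\textbf{C.} For a tree $S$ and $b\in S$ we set
\[ S(k)=\{s_t:|t|=k\},\qquad L_S=\{|s|:s\in S\},\qquad
S_b=\{s\in S:b\sqsubset s\}. \]
We call $L_S$ the level set of $S$. Removing the root of $S$ leaves
two trees, its left and right \textit{halves}. The following facts
are immediate.
\begin{enumerate}
\item[(T1)] If every initial segment of $\sg\in2^\nn$ has an
extension in $S$, then $\sg\in[S]$. If $\sg\in[S]$ and $n\in L_S$,
then $\sg|n\in S$.
\item[(T2)] Every infinite $L\subseteq L_S$ is the level set of a
subtree of $S$.
\item[(T3)] Every non-empty perfect subset of $2^\nn$ contains $[S]$
for some tree $S$.
\end{enumerate}

\subsection{Fusion}

A family $\ddd$ of subsets of $\ct$ is \textit{dense below} a tree
$T$ if it is closed under taking subsets and every subtree of $T$
has a subtree in $\ddd$. A finite intersection of such families is
again dense below $T$.

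\begin{lem}
\label{fusion} Let $T$ be a tree and, for every finite
$F\subseteq T$, let $\ddd_F$ be dense below $T$. Then $T$ has a
subtree $S$ such that $S_b\in\ddd_{S(k)}$ for all $k\in\nn$ and
$b\in S(k)$.
\end{lem}
\begin{proof}
We construct trees $R_u$ with roots $s_u$, for $u\in\ct$, so that
the trees $R_u$ with $|u|=k$ have a common level set. Start with
$R_\varnothing=T$. Given $R_u$ for $|u|=k$, let $F=\{s_u:|u|=k\}$.
Treat these $2^k$ trees in turn: shrink the current one to a subtree
in $\ddd_F$ and, by (T2), shrink the others to subtrees with the
same level set. We end with subtrees $R'_u\subseteq R_u$ which lie in
$\ddd_F$ and have a common level set. Let $R_{u0}$ and $R_{u1}$ be
the left and right halves of $R'_u$. Then $S=(s_u)_{u\in\ct}$ is a
subtree of $T$, and $S_{s_u}\subseteq R'_u$ for every $u$.
\end{proof}

\subsection{Partitions of pairs of nodes}

\begin{lem}
\label{pairs} Let $T$ be a tree and let $\gamma$ be a finite
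coloring of the pairs $(a,b)\in T^2$ with $|a|=|b|$. Then $T$ has a
subtree on which $\gamma(a,b)$ depends only on $\pos(a,b)$.
\end{lem}
\begin{proof}
It suffices to make a coloring with values $0$ and $1$ constant on
the pairs with $a\prec b$. Indeed, iteration then gives the same for
any finite coloring. We apply this to
$(a,b)\mapsto\big(\gamma(a,b),\gamma(b,a),\gamma(a,a)\big)$ and take
the left half of the resulting tree.

Fix a non-principal ultrafilter $\uuu$ on $L_T$, and for
$\sg\prec\tau$ in $[T]$ set
\[ \gamma(\sg,\tau)=\lim_{n\to\uuu}\gamma(\sg|n,\tau|n). \]
In this proof the letters $A,B,C$ denote \textit{uncountable}
subsets of $[T]$. We write $A\prec B$ if $\sg\prec\tau$ for all
$\sg\in A$ and $\tau\in B$. We write $A\to_i B$ if $A\prec B$ and,
for every $B'\subseteq B$, the set
$\{\tau\in B':\gamma(\sg,\tau)=i\}$ is uncountable for all but
countably many $\sg\in A$. This relation persists when $A$ and $B$
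are shrunk.

\medskip
\noindent\textsc{Claim.} \textit{There are $i\in\{0,1\}$ and $C$
such that every uncountable subset of $C$ contains sets $A,B$ with
$A\to_i B$.}

\medskip
\noindent\textit{Proof of the claim.} If $i=0$ and $C=[T]$ do not
work, choose $C$ containing no pair with $A\to_0 B$. An uncountable
subset of $C$ has two condensation points, so it contains sets
$A\prec B$. Since $A\to_0B$ fails, there are $A'\subseteq A$ and
$B'\subseteq B$ such that each $\sg\in A'$ satisfies
$\gamma(\sg,\tau)=0$ for only countably many $\tau\in B'$. Then
$A'\to_1B'$. \hfill$\lozenge$

\medskip
We construct nodes $s_u\in T$ and sets $A_u\subseteq C$ such that
$A_u\to_iA_v$ whenever $|u|=|v|$ and $u\prec v$. Start with
$A_\varnothing=C$, and suppose that the sets $A_u$ with $|u|=k$ are
given. After discarding countably many points, every point of $A_u$
is a condensation point of $A_u$.

Choose points $\sg_u\in A_u$ from left to right so that
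$\gamma(\sg_u,\sg_v)=i$ for $u\prec v$. To do so, keep in each $A_v$
an uncountable set of candidates, initially all of $A_v$. When the
turn of $u$ comes, all but countably many of its candidates $\sg$
satisfy $\gamma(\sg,\tau)=i$ for uncountably many candidates $\tau$
in each $A_v$ with $u\prec v$. Let $\sg_u$ be such a $\sg$, and keep
only those $\tau$.

By the definition of the limit there is $n\in L_T$, larger than the
lengths of the nodes already chosen, such that $\sg_u|n\prec\sg_v|n$
and $\gamma(\sg_u|n,\sg_v|n)=i$ for all $u\prec v$. Set
$s_u=\sg_u|n$. The set $A_u\cap V_{s_u}$ is uncountable, so by the
claim it contains sets $A_{u0}\to_iA_{u1}$. This completes the
recursion, and $(s_u)_{u\in\ct}$ is the required subtree.
\end{proof}


\section{Limits of trees of functions}

In this section we show that, after passing to a subtree, a
relatively compact family has a limit on each side of each branch.
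For $\sg\in2^\nn$, a side $\rho$ and $k\in\nn$ we set
\[ N^\rho_k(\sg)=\{t\in\ct:\sg|k\sqsubseteq t \text{ and }
\pos(t,\sg)=\rho\}. \]
These sets decrease with $k$. If none of them is empty, we call
$(\sg,\rho)$ a \textit{direction}. Let $\Omega$ be the dense
$G_\delta$ set of all $\sg\in2^\nn$ which are not eventually
constant. For $\sg\in\Omega$ all three pairs $(\sg,\rho)$ are
directions.

\begin{defn}
A pointwise bounded family $\{f_t\}_{t\in\ct}$ is convergent if, for
every direction $(\sg,\rho)$, the functions $f_t$ converge pointwise
along the filter generated by the sets $N^\rho_k(\sg)$, $k\in\nn$.
The limit is denoted by $f^\rho_\sg$.
\end{defn}

For every dyadic subtree $(s_t)_{t\in\ct}$, regular or not, we have
\begin{equation}
\label{transfer} t\in N^\rho_k(\sg)\ \Longleftrightarrow\
s_t\in N^\rho_{m}(\hat\sg),\qquad\text{where } m=|s_{\sg|k}|.
\end{equation}
Hence, if $\{f_t\}_{t\in\ct}$ is convergent, then so is
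$\{f_{s_t}\}_{t\in\ct}$, and its limit in the direction $(\sg,\rho)$
is $f^\rho_{\hat\sg}$. We now state the goal of the section.

\begin{thm}
\label{conv} Let $X$ be Polish and let $\{f_t\}_{t\in\ct}$ be
relatively compact in $\bone(X)$. Then $\{f_{s_t}\}_{t\in\ct}$ is
convergent for some tree $(s_t)_{t\in\ct}$.
\end{thm}

Fix $X$ and the family. A \textit{test} is a triple
$\theta=(\rho,p,q)$, where $\rho$ is a side and $p<q$ are rationals.
For $A\subseteq\ct$, let $D_\theta(A)$ be the set of all $x\in X$
for which there is a \textit{witness} $\sg\in2^\nn$ with the
following property: for every $k$, the set $A\cap N^\rho_k(\sg)$
contains nodes $t,t'$ with $f_t(x)<p$ and $f_{t'}(x)>q$. The set
$D_\theta(A)$ increases with $A$. Moreover, for a tree $S$,
\begin{enumerate}
\item[(W)] if $\sg$ witnesses $x\in D_\theta(S)$, then $\sg\in[S]$,
and $x\in D_\theta(S_b)$ for every $b\in S$ with $b\sqsubset\sg$.
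\end{enumerate}
This follows from (T1) and the inclusion
$S\cap N^\rho_k(\sg)\subseteq S_b$ for $k>|b|$.

\begin{defn}
Let $A\subseteq\ct$ and $Y\subseteq X$. We say that $A$
$\theta$-accepts $Y$ if $Y\cap D_\theta(A)=\varnothing$. We say that
$A$ $\theta$-rejects $Y$ if no tree contained in $A$
$\theta$-accepts $Y$. In either case $A$ $\theta$-decides $Y$.
\end{defn}

Acceptance and rejection pass to subsets of $A$, and the sets which
$\theta$-decide a given $Y$ form a family dense below every tree. A
set rejected by a tree is non-empty. The next two lemmas show that a
rejected set can be made small and can be split.

\begin{lem}
\label{small} Let $T$ be a tree, $(\theta_n)_n$ a sequence of tests
and $(Y_n)_n$ a sequence of subsets of $X$. Then $T$ has a subtree
which either $\theta_n$-accepts $Y_n$ for every $n$, or
$\theta_n$-rejects $Y_n$ for some $n$. In particular, if $T$
$\theta$-rejects $\bigcup_nY_n$, then some subtree of $T$
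$\theta$-rejects some $Y_n$.
\end{lem}
\begin{proof}
Suppose that the second alternative fails. Then, for every finite
$F$, the family $\ddd_F$ of the sets which $\theta_n$-accept $Y_n$
for all $n\leq|F|$ is dense below $T$. Let $S$ be given by Lemma
\ref{fusion}. For every $n$, each $S_b$ with $b\in S(n)$
$\theta_n$-accepts $Y_n$. By (W), so does $S$.
\end{proof}

\begin{lem}
\label{split} Let $\theta=(\rho,p,q)$ and suppose that a tree $T$
$\theta$-rejects $Y_1,\dots,Y_m$. Then there are a node $a$ and a
subtree of $T$ which $\theta$-rejects all the sets
\[ Y_i\cap\{f_a<p\}\quad\text{and}\quad Y_i\cap\{f_a>q\}
\qquad(1\leq i\leq m). \]
\end{lem}
\begin{proof}
We suppress $\theta$. List these sets as $Z_1(a),\dots,Z_{2m}(a)$,
in an order independent of $a$. Apply Lemma \ref{fusion}, with
$\ddd_F$ the family of the sets which decide $Z_j(a)$ for all
$a\in F$ and all $j$. We get a subtree $S$ of $T$ such that $S_b$
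decides every $Z_j(a)$ whenever $a,b\in S$ and $|a|=|b|$. If for one
such pair $S_b$ rejects $Z_1(a),\dots,Z_{2m}(a)$, then any tree
contained in $S_b$ is as required.

Otherwise, color each pair $(a,b)$ by an index $j$ such that $S_b$
accepts $Z_j(a)$. By Lemma \ref{pairs}, there is a subtree $R$ of
$S$ in which all pairs with $\pos(a,b)=\rho$ have the same color
$j$. Say $Z_j(a)=Y_i\cap\{f_a<p\}$; the other case is symmetric.
Since $T$ rejects $Y_i$, there is $x\in Y_i\cap D_\theta(R)$. Let
$\sg$ be a witness, and choose $a\in R$ with $\pos(a,\sg)=\rho$ and
$f_a(x)<p$. Let $b$ be the initial segment of $\sg$ of length $|a|$.
Then $b\in R$ and $\pos(a,b)=\rho$, so $S_b$ accepts $Z_j(a)$. But
$x\in Z_j(a)$, and $x\in D_\theta(R_b)\subseteq D_\theta(S_b)$ by
(W). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
It is enough to find a tree $S=(s_t)_{t\in\ct}$ which
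$\theta$-accepts $X$ for every test $\theta$. Indeed, suppose that
the bounded family of reals $f_{s_t}(x)$ has no limit in some
direction $(\sg,\rho)$. Choose rationals $p<q$ strictly between its
lower and upper limits. By \eqref{transfer}, $\hat\sg$ witnesses
that $x\in D_{(\rho,p,q)}(S)$.

Assume that there is no such tree. There are countably many tests,
so by Lemma \ref{small} some tree $T_0$ $\theta$-rejects $X$ for
some $\theta=(\rho,p,q)$. Fix a compatible complete metric on $X$
and set $Y_\varnothing=X$. We construct trees $T_k$, nodes $a_k$ and
closed sets $Y_u\subseteq X$ such that, whenever $|u|=k$,
\begin{enumerate}
\item[(i)] $T_k$ $\theta$-rejects $Y_u$;
\item[(ii)] $Y_{u0}\subseteq Y_u\cap\{f_{a_k}<p\}$ and
$Y_{u1}\subseteq Y_u\cap\{f_{a_k}>q\}$;
\item[(iii)] $Y_{u0}$ and $Y_{u1}$ have diameter at most $2^{-k}$.
\end{enumerate}
Given $T_k$ and the sets $Y_u$ with $|u|=k$, Lemma \ref{split}
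yields $a_k$ and a tree which $\theta$-rejects the $2^{k+1}$ sets on
the right-hand sides in (ii). As $f_{a_k}$ is Baire-1, each of these
sets is $F_\sg$, hence a countable union of closed sets of diameter
at most $2^{-k}$. Applying Lemma \ref{small} to them one after
another, we obtain $T_{k+1}$ and the sets $Y_{u0},Y_{u1}$.

By (i), every $Y_u$ is non-empty. So for $\xi\in2^\nn$ the
intersection $\bigcap_kY_{\xi|k}$ consists of a single point
$x_\xi$, which depends continuously on $\xi$. Let $f\in\bone(X)$ be
a cluster point of the sequence $(f_{a_k})_k$. By (ii), we have
$f(x_\xi)\leq p$ if $\xi$ is eventually $0$, and $f(x_\xi)\geq q$ if
$\xi$ is eventually $1$. Therefore $\{\xi:f(x_\xi)\leq p\}$ and
$\{\xi:f(x_\xi)\geq q\}$ are disjoint dense $G_\delta$ subsets of
$2^\nn$, contrary to the Baire category theorem.
\end{proof}


\section{Classification of convergent families}

We first attach an invariant with seven values to suitable
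convergent families. We then check that the families of \cite{ADK}
realize all seven values, and finally show that the invariant is
defined on a subtree of every convergent family.

\subsection{Types and equivalence}

\begin{defn}
\label{dtype} A type is a pair $(E,G)$, where $E$ is an equivalence
relation on $\{\lft,\cen,\rgt\}$ and $G$ is either empty or an
$E$-class containing both $\lft$ and $\rgt$. A convergent family
$\{f_t\}_{t\in\ct}$ has type $(E,G)$ if no $f_t$ is one of the limits
$f^\rho_\sg$ and, for all directions $(\sg,\rho)$ and
$(\tau,\rho')$,
\[ f^\rho_\sg=f^{\rho'}_\tau\ \Longleftrightarrow\
(\sg=\tau\text{ and }\rho\,E\,\rho')\ \text{ or }\ \rho,\rho'\in G. \]
\end{defn}

There are five relations $E$, and two of them identify $\lft$ with
$\rgt$. So there are exactly seven types. A family has at most one
type, since $E$ and $G$ can be read off from the limits at two
points of $\Omega$.

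\begin{lem}
\label{types} Let $\{f_t\}_{t\in\ct}$ and $\{g_t\}_{t\in\ct}$ be
families, each of which has a type.
\begin{enumerate}
\item[(1)] The pointwise closure of $\{f_t\}_{t\in\ct}$ consists of
the functions $f_t$ and the limits $f^\rho_\sg$.
\item[(2)] The two families are equivalent if and only if their
types are equal.
\item[(3)] For every dyadic subtree $(s_t)_{t\in\ct}$, the family
$\{f_{s_t}\}_{t\in\ct}$ has the same type as $\{f_t\}_{t\in\ct}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\uuu$ be a non-principal ultrafilter on $\ct$. For each $k$ it
contains the set of extensions of exactly one node of length $k$,
and these nodes are the initial segments of some $\sg\in2^\nn$. It
also contains $\{t:\pos(t,\sg)=\rho\}$ for one side $\rho$. Hence it
contains every $N^\rho_k(\sg)$.

Let $K$ and $K'$ be the closures of the two families, which are
compact, and let $\Delta$ be the closure of
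$\{(f_t,g_t):t\in\ct\}$ in $K\times K'$. Every point of $\Delta$ is
a limit of these pairs along an ultrafilter. By the first paragraph,
\[ \Delta=\{(f_t,g_t):t\in\ct\}\cup
\{(f^\rho_\sg,g^\rho_\sg):(\sg,\rho)\text{ is a direction}\}. \]
The set $\Delta$ is compact, so it projects onto $K$ and onto $K'$.
This gives (1). If the types are equal, then both projections are
one-to-one on $\Delta$, hence homeomorphisms, and so the families
are equivalent. Conversely, a homeomorphism sending $f_t$ to $g_t$
for all $t$ sends $f^\rho_\sg$ to $g^\rho_\sg$, so the types are
equal. This proves (2). Part (3) follows from \eqref{transfer},
since $\sg\mapsto\hat\sg$ is injective.
\end{proof}

\subsection{The seven families}

We recall the families of \cite[\S 4.3]{ADK}. For $\beta\in2^\nn$
and $t\in\ct$, let $\delta_\beta$, $x^+_\beta$, $x^-_\beta$ and
$v_t$ be the characteristic functions on $2^\nn$ of the sets
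\[ \{\beta\},\qquad \{\tau:\beta\preceq\tau\},\qquad
\{\tau:\beta\prec\tau\},\qquad V_t \]
respectively. Regarding $2^\nn$ as a subset of $\rr$, we write
$\beta$ also for the constant function with value $\beta$. A pair of
functions on $2^\nn$ is viewed as one function on the disjoint union
of two copies of $2^\nn$.

Fix a tree $(e_t)_{t\in\ct}$ for which $t\mapsto e_t0^\infty$ and
$t\mapsto e_t1^\infty$ are injective. For instance, $e_t$ may be
obtained by writing $01$ after each digit of $t$. For $\sg\in2^\nn$
set $\alpha=\bigcup_ke_{\sg|k}$; the injectivity forces
$\alpha\in\Omega$. The following table lists the seven families
$\{d_t\}_{t\in\ct}$, under the names of their closures, together
with their limits at $\sg$ and their types.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|c|ccc|cc}
 & $d_t$ & $d^\lft_\sg$ & $d^\cen_\sg$ & $d^\rgt_\sg$ & $E$ & $G$\\
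\hline
$A(\ct)$ & $v_t/(|t|+1)$ & $0$ & $0$ & $0$ &
$\lft\cen\rgt$ & $\{\lft,\cen,\rgt\}$\\
$2^{\leqslant\nn}$ & $e_t0^\infty$ & $\alpha$ & $\alpha$ & $\alpha$ &
$\lft\cen\rgt$ & $\varnothing$\\
$\hat S_+(2^\nn)$ & $x^+_{e_t0^\infty}$ & $x^+_\alpha$ & $x^+_\alpha$ &
$x^-_\alpha$ & $\lft\cen\,|\,\rgt$ & $\varnothing$\\
$\hat S_-(2^\nn)$ & $x^-_{e_t1^\infty}$ & $x^+_\alpha$ & $x^-_\alpha$ &
$x^-_\alpha$ & $\lft\,|\,\cen\rgt$ & $\varnothing$\\
$\hat A(2^\nn)$ & $v_t$ & $0$ & $\delta_\sg$ & $0$ &
$\lft\rgt\,|\,\cen$ & $\{\lft,\rgt\}$\\
$\hat D(2^\nn)$ & $(v_t,t0^\infty)$ & $(0,\sg)$ & $(\delta_\sg,\sg)$ &
$(0,\sg)$ & $\lft\rgt\,|\,\cen$ & $\varnothing$\\
$\hat D\big(S(2^\nn)\big)$ & $(v_{e_t},x^+_{e_t0^\infty})$ &
$(0,x^+_\alpha)$ & $(\delta_\alpha,x^+_\alpha)$ & $(0,x^-_\alpha)$ &
$\lft\,|\,\cen\,|\,\rgt$ & $\varnothing$
\end{tabular}
\end{center}
\medskip

To check the limits, let $t$ run along a direction $(\sg,\rho)$. For
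$\tau\neq\sg$ we eventually have $v_t(\tau)=0$, while $v_t(\sg)=1$
exactly when $\rho=\cen$. The same holds for $v_{e_t}$ and $\alpha$.
The points $e_t0^\infty$ and $e_t1^\infty$ tend to $\alpha$. Finally,
$e_t0^\infty\preceq\alpha$ exactly when $\rho\neq\rgt$, and
$e_t1^\infty\prec\alpha$ exactly when $\rho=\lft$.

In each row the functions $d_t$ are distinct and continuous. None of
them is a limit, because $v_t\neq0$, the functions $\delta_\sg$ and
$x^\pm_\alpha$ are discontinuous, and $e_t0^\infty\notin\Omega$. The
functions $x^\pm_\alpha$ with $\alpha\in\Omega$ are pairwise distinct,
so the types are as listed. Thus each of the seven types occurs
once. Every limit is the limit of a sequence of the continuous
functions $d_t$. By Lemma \ref{types}(1), the seven families are
relatively compact in the first Baire class.

\subsection{Canonicalization}

We use three classical facts; see \cite{Ke}, Theorems 21.6, 8.41 and
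19.1 respectively.
\begin{enumerate}
\item[(F1)] Analytic subsets of Polish spaces have the Baire
property.
\item[(F2)] (Kuratowski-Ulam) If $Z$ is Polish and $M\subseteq Z^2$
has the Baire property and all its vertical sections are meager,
then $M$ is meager.
\item[(F3)] (Mycielski) If $Z$ is a non-empty perfect Polish space
and $M\subseteq Z^2$ is meager, then there is a Cantor set
$P\subseteq Z$ such that $(\sg,\tau)\notin M$ for all distinct
$\sg,\tau\in P$.
\end{enumerate}

\begin{thm}
\label{canon} Let $\{f_t\}_{t\in\ct}$ be a convergent family of
Borel functions on a Polish space $X$. Then $\{f_{s_t}\}_{t\in\ct}$
has a type for some tree $(s_t)_{t\in\ct}$.
\end{thm}
\begin{proof}
For $\sg\in\Omega$ and $h\in\rr^X$ set
\[ \Gamma_\sg=\{f^\lft_\sg,f^\cen_\sg,f^\rgt_\sg\}\qquad\text{and}
\qquad C_h=\{\sg\in\Omega:h\in\Gamma_\sg\}. \]

\noindent\textsc{Claim.} \textit{If $C_h$ is dense in $V_w$, then
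$f^\lft_\sg=f^\rgt_\sg=h$ for every $\sg\in\Omega\cap V_w$.}

\medskip
\noindent\textit{Proof of the claim.} Let $\rho\in\{\lft,\rgt\}$ and
$k\geq|w|$. Choose $w'\in N^\rho_k(\sg)$. Then $w'$ extends $w$, and
all extensions of $w'$ lie in $N^\rho_k(\sg)$. Since $C_h$ meets
$V_{w'}$, the function $h$ belongs to the closure of
$\{f_t:t\in N^\rho_k(\sg)\}$. This holds for all large $k$, so
$h=f^\rho_\sg$. \hfill$\lozenge$

\medskip
If some $C_g$ is dense in some $V_w$, fix such $g$ and $w$ and set
$H=\{g\}$. Otherwise, let $H$ be empty and let $w$ be any node. By
the claim, the following hold for $w$ and for each of its
extensions.
\begin{enumerate}
\item[(P1)] If $h\notin H$, then $C_h\cap V_w$ is nowhere dense.
\item[(P2)] If $H=\{g\}$, then $f^\lft_\sg=f^\rgt_\sg=g$ for all
$\sg\in\Omega\cap V_w$.
\end{enumerate}

The map $(\sg,x)\mapsto f^\rho_\sg(x)$ is Borel on $\Omega\times X$.
Indeed, it is the pointwise limit of the Borel maps
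$(\sg,x)\mapsto f_{t_k(\sg)}(x)$, where $t_k(\sg)$ is the first
element of $N^\rho_k(\sg)$ in a fixed enumeration of $\ct$.
Consequently the conditions $f^\rho_\sg\neq f^{\rho'}_\sg$,
$f^\rho_\sg\neq f^{\rho'}_\tau$ and $f^\rho_\sg\notin H$ define
analytic sets. By (F1), the set
\[ M=\{(\sg,\tau)\in(\Omega\cap V_w)^2:
\Gamma_\sg\cap\Gamma_\tau\not\subseteq H\} \]
has the Baire property, and so do the five sets
\[ \Omega_E=\{\sg\in\Omega:\text{for all }\rho,\rho',\
f^\rho_\sg=f^{\rho'}_\sg\Leftrightarrow\rho\,E\,\rho'\}, \]
which partition $\Omega$. After extending $w$, we may assume that
one $\Omega_E$ is comeager in $V_w$. By (P1), the set
\[ B=(\Omega_E\cap V_w)\setminus\bigcup\{C_{f_t}:t\in\ct,\ f_t\notin H\} \]
is also comeager in $V_w$. Each vertical section of $M$ is covered
by at most three sets $C_h\cap V_w$ with $h\notin H$. So $M$ is
meager, by (P1) and (F2). Applying (F3) to
$M\cup(V_w^2\setminus B^2)$, we obtain a Cantor set $P\subseteq B$
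such that
\begin{equation}
\label{disjoint} \Gamma_\sg\cap\Gamma_\tau\subseteq H
\qquad\text{for all distinct }\sg,\tau\in P.
\end{equation}

By (T3), choose a tree $S=(s_t)_{t\in\ct}$ with $[S]\subseteq P$. At
most one node $s$ satisfies $f_s\in H$, so after passing to a half of
$S$ we may assume that no node of $S$ does. The family
$\{f_{s_t}\}_{t\in\ct}$ is convergent, and its limits are the
functions $f^\rho_{\hat\sg}$, where $\hat\sg\in P$. Since
$P\subseteq B$, none of them is a member of this family.

Let $G$ be empty if $H$ is empty, and let $G$ be the $E$-class of
$\lft$ otherwise. By (P2), the pair $(E,G)$ is a type, and for
$\sg\in P$ we have $f^\rho_\sg\in H$ if and only if $\rho\in G$. Two
limits at the same point of $P$ agree exactly when their sides are
$E$-equivalent. By \eqref{disjoint}, two limits at different points
of $P$ agree exactly when both sides lie in $G$. Hence
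$\{f_{s_t}\}_{t\in\ct}$ has type $(E,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{f_t\}_{t\in\ct}$ be relatively compact in $\bone(X)$. Apply
Theorem \ref{conv}, and then apply Theorem \ref{canon} to the
resulting convergent family. Composing the two enumerations, we get
a regular dyadic subtree $(s_t)_{t\in\ct}$ such that
$\{f_{s_t}\}_{t\in\ct}$ has a type. By Lemma \ref{types}(2), this
family is equivalent to one of the seven families of \S 4.2. By
Lemma \ref{types}(2) and (3), those seven families are minimal and
pairwise non-equivalent. This proves (b). If $\{f_t\}_{t\in\ct}$ is
itself minimal, then it is equivalent to $\{f_{s_t}\}_{t\in\ct}$, and
hence to one of the seven. This proves (a).
\end{proof}

\begin{rem}
\label{r1} Suppose that repetitions are allowed among the functions
$f_t$. Apply Lemma \ref{pairs} to the coloring which records whether
$f_a=f_b$. We get a tree $T$ such that $t\mapsto f_t$ is either
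constant on every level of $T$ or injective on every level of $T$.
In the first case no subtree of $T$ carries distinct functions, so
none gives one of the seven families. In the second case each
function occurs at most once on each level, while the number of
extensions of a given node in $T(k)$ tends to infinity. We can
therefore choose a subtree level by level, avoiding at each step the
finitely many functions already used, and Theorem \ref{main}(b)
applies to it.
\end{rem}


\end{document}
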